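\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Interpolation of strict singularity]{An elementary proof of the interpolation theorem for strictly singular operators between $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez, Semenov and Tradacete proved that strict singularity at one endpoint is inherited under interpolation of $L_p$ spaces with finite exponents. We give a short proof of their theorem, over the whole range of exponents and for real or complex scalars, in which the only substantial result quoted is the Riesz--Thorin theorem. The argument also yields their extrapolation theorem, apart from one borderline case, where that statement is shown to fail.
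\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of M. A. Krasnoselskii \cite{Kr}, an operator which is compact at one end of a Riesz--Thorin segment and bounded at the other is compact at all interior points. F. L. Hern\'andez, E. M. Semenov and P. Tradacete showed in \cite[Theorem 21]{HST17} that, when the exponents are finite, the same is true of strict singularity. Our purpose is to give an elementary proof of their result, which appears below as Theorem \ref{t:interpol}.

Recall that an operator is \emph{strictly singular} when there is no infinite dimensional subspace on which it is bounded below. These operators, introduced by T. Kato \cite{Kato}, form an ideal containing the compact ones. They do not interpolate in general, although they do when the domain space is kept fixed \cite{Beucher,Heinrich}. Endomorphisms of $L_p$ were treated in \cite{HST10}, and consequences of the general theorem are developed in \cite{HST23}.

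The proof in \cite{HST17}, the only one we know of, is a case analysis that draws on several other theorems. These include Krasnoselskii's theorem, the list of the spaces $\ell_q$ which are complemented in $L_p$, and the result of \cite{HST10}. They also include a duality theorem for strict singularity, which depends on \cite{J,Weis}, and an extrapolation theorem, which depends on Dor's theorem \cite{Dor} and on a splitting into equi-measurable and disjoint parts \cite{SS}. None of these is used here.

We keep the opening of that proof: the operator $T$ is compact from $L_{p_\theta}$ to $L_1$, so a subspace on which it is bounded below contains a sequence $(x_n)$ whose images are essentially supported on disjoint sets $B_n$. The simplification comes from replacing the rest with a study of the operators
$$
T_nf=\chi_{B_n}T(\chi_{A_n}f).
$$
Truncating $x_n$ produces disjoint sets $A_n$ for which $T_nx_n$ stays away from zero. This forces $q_\theta\le p_\theta$, and then the norms of $T_n$ tend to zero at one of the two endpoints. Being a statement about norms, this passes to $(p_\theta,q_\theta)$ by the Riesz--Thorin theorem, and we have a contradiction.

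Section \ref{s:prelim} contains two classical facts on subsequences, with short proofs, and Section \ref{s:compact} contains the two properties of strictly singular operators that we need. The interpolation theorem is proved in Section \ref{s:interpol}. Section \ref{s:extrapol}, on which nothing else depends, applies the same argument to extrapolation.

\section{Preliminaries}\label{s:prelim}

We write $L_p$ for the real or complex space $L_p[0,1]$, $\mu$ for Lebesgue measure, and $\|T\|_{p,q}$ for the norm of $T:L_p\to L_q$. Given exponents $p_0,p_1,q_0,q_1$ and $\theta\in[0,1]$, put
$$
\frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad
\frac1{q_\theta}=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}.
$$
The Riesz--Thorin theorem \cite[Theorem IV.2.2]{BS} states that
\begin{equation}\label{eq:RT}
\|T\|_{p_\theta,q_\theta}\le 2\,\|T\|_{p_0,q_0}^{1-\theta}\,\|T\|_{p_1,q_1}^{\theta},
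\end{equation}
where the factor $2$ allows for real scalars.

A sequence $(x_n)$ has an \emph{upper $\ell_2$-estimate} if $\|\sum a_nx_n\|\le C(\sum|a_n|^2)^{1/2}$ for some $C>0$ and all finite sums. The reverse inequality defines a \emph{lower $\ell_2$-estimate}. Subsequences will not be relabelled.

We begin with the disjointification argument of Kadec and Pe\l czy\'nski \cite{KP}.

\begin{lemma}\label{l:disjoint}
Let $1\le p<\infty$ and let $(f_n)\subset L_p$ tend to zero in measure. Along a subsequence, there are disjoint sets $A_n\subset\{f_n\ne0\}$ with $\sum_n\|f_n-\chi_{A_n}f_n\|_p<\infty$. In particular, if $(f_n)$ is seminormalized, a tail of this subsequence is equivalent to the unit vector basis of $\ell_p$.
\end{lemma}

\begin{proof}
Choose the subsequence inductively, making the measure of $E_n=\{|f_n|>2^{-n}\}$ so small that $\|\chi_{E_n}f_k\|_p\le2^{-n}$ for all $k<n$. The sets $A_n=E_n\setminus\bigcup_{m>n}E_m$ are disjoint, and $\|f_n-\chi_{A_n}f_n\|_p\le 2^{-n}+\sum_{m>n}2^{-m}=2^{1-n}$.
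\end{proof}

Part (a) of the next lemma is contained in \cite{KP}, and part (b) is due to Aldous and Fremlin \cite{AF}. We obtain both by following a convex function along the partial sums, a device familiar from proofs of martingale inequalities.

\begin{lemma}\label{l:l2}
Let $(f_n)$ be weakly null in $L_1$.
\begin{enumerate}[\rm(a)]
\item If $|f_n|\le1$ for all $n$ and $1\le r<\infty$, then a subsequence has an upper $\ell_2$-estimate in $L_r$.
\item If $(f_n)$ does not tend to zero in measure, then a subsequence has a lower $\ell_2$-estimate in $L_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=L_\infty$ in (a) and $Z=L_1$ in (b), so that $(f_n)$ is bounded in $Z$. Suppose that $F:Z\to\mathbb R$ is Lipschitz on bounded sets, that $F(0)=1$, and that for some $\kappa\ge-1$
\begin{equation}\label{eq:step}
\limsup_n F(y+tf_n)\le(1+\kappa|t|^2)F(y)\qquad(y\in Z,\ |t|\le1).
\end{equation}
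By equicontinuity, \eqref{eq:step} holds uniformly on compact sets of pairs $(y,t)$. Given $\varepsilon>0$, we can therefore choose a subsequence inductively so that all sums $y_n=\sum_{k\le n}a_kf_k$ with $|a_k|\le1$ satisfy
$$
F(y_n)\le(1+\kappa|a_n|^2)F(y_{n-1})+\varepsilon2^{-n}.
$$
Iterate this, using $0\le1+\kappa|a_k|^2\le e^{\kappa|a_k|^2}$. If $\varepsilon$ is small enough, we get
\begin{equation}\label{eq:sum}
F(y_n)\le e^\kappa+\varepsilon e^{|\kappa|}\le2e^\kappa\qquad\text{whenever }\sum_{k\le n}|a_k|^2=1.
\end{equation}

(a) We may assume $r\ge2$. By Taylor's formula there is $\kappa=\kappa(r)>0$ such that
$$
|u+v|^r\le|u|^r+r|u|^{r-2}\operatorname{Re}(\bar uv)+\kappa|v|^2(1+|u|^r)\qquad(|v|\le1).
$$
Put $u=y$, $v=tf_n$ and integrate. The linear term tends to zero because $(f_n)$ is weakly null. Thus \eqref{eq:step} holds for $F(y)=1+\|y\|_r^r$, and \eqref{eq:sum} gives the upper estimate.

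(b) After passing to a subsequence and multiplying by a constant, we have $\mu\{|f_n|\ge1\}\ge\delta>0$ for all $n$. Let $\Phi$ be Huber's function: $\Phi(u)=|u|^2$ for $|u|\le2$, and $\Phi(u)=4|u|-4$ otherwise. It is convex and $C^1$ on the scalar field (regarded as $\mathbb R$ or $\mathbb R^2$), with $|\nabla\Phi|\le4$. The remainder
$$
\Phi(u+v)-\Phi(u)-\nabla\Phi(u)\cdot v
$$
is nonnegative, does not decrease as $v$ moves outwards along a ray from $0$, and equals $|v|^2$ when $|u|,|v|\le1$. For $u=y$ and $v=tf_n$, it is therefore at least $|t|^2$ on $\{|f_n|\ge1\}\setminus\{|y|>1\}$, a set of measure at least $\delta-\int\Phi(y)$. The integral of the linear term again tends to zero, so
$$
\liminf_n\int\Phi(y+tf_n)\ge\int\Phi(y)+|t|^2\Big(\delta-\int\Phi(y)\Big).
$$
This is \eqref{eq:step} for $F(y)=1-\delta^{-1}\int\Phi(y)$ and $\kappa=-1$. Now \eqref{eq:sum} gives the lower estimate, since $4\|y_n\|_1\ge\int\Phi(y_n)\ge\delta(1-2/e)$.
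\end{proof}

\section{Strict singularity and compactness}\label{s:compact}

The first property concerns bounded functions. It is a weak form of \cite[Theorem 5]{HST17}, a result based on \cite[Proposition 2.1]{FHKT}, and it follows at once from the two lemmas above.

\begin{proposition}\label{p:bounded}
Let $1\le r,q<\infty$. If $T:L_r\to L_q$ is strictly singular, then $T:L_\infty\to L_{\min\{q,2\}}$ is compact.
\end{proposition}

\begin{proof}
Composing with an inclusion, we may assume $q\le2$. If the conclusion fails, the unit ball of $L_\infty$ contains a weak$^*$ convergent sequence whose images are separated in $L_q$. Halving its consecutive differences gives a weak$^*$ null sequence $(f_n)$ with $|f_n|\le1$ and $\inf_n\|Tf_n\|_q>0$. It is weakly null in $L_r$, so both $(f_n)$ and $(Tf_n)$ are weakly null in $L_1$.

By Lemma \ref{l:l2}(a), we may assume that $(f_n)$ has an upper $\ell_2$-estimate in $L_r$. Along a further subsequence, $(Tf_n)$ has a lower $\ell_2$-estimate in $L_q$: use Lemma \ref{l:disjoint} and $q\le2$ if $Tf_n\to0$ in measure, and Lemma \ref{l:l2}(b) if not. Hence $T$ is bounded below on the infinite dimensional span of $(f_n)$, a contradiction.
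\end{proof}

The second property concerns disjoint sets. It comes from the gliding hump proof of Pitt's theorem (cf. \cite[Proposition 2.c.3]{LT}), which we repeat. Here $(e_n)$ denotes the unit vector basis.

\begin{lemma}\label{l:pitt}
Let $1\le q\le p<\infty$, and let $S:\ell_p\to L_q$ be bounded, and strictly singular in case $q=p$. Then $\|\chi_{B_n}Se_n\|_q\to0$ for every sequence of disjoint sets $(B_n)$.
\end{lemma}

\begin{proof}
Take $g_n$ in the unit ball of $L_q^*$, supported in $B_n$, with $\int g_nSe_n=\|\chi_{B_n}Se_n\|_q$. Then $Qf=(\int g_nf)_n$ defines a contraction $Q:L_q\to\ell_q$, and $\|\chi_{B_n}Se_n\|_q$ is the $n$-th coordinate of $QSe_n$. So it suffices to show that $R=QS:\ell_p\to\ell_q$ is compact.

If it is not, there is a bounded sequence $(z_n)$ with $(Rz_n)$ separated, and we may assume that both sequences converge coordinatewise. The differences $w_n=z_{n+1}-z_n$ and their images $Rw_n$ are seminormalized and coordinatewise null. Along a subsequence they are thus equivalent to the unit vector bases of $\ell_p$ and $\ell_q$, respectively. This contradicts the boundedness of $R$ if $q<p$, and its strict singularity if $q=p$.
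\end{proof}

\begin{proposition}\label{p:blocks}
Let $1\le q\le p<\infty$, and let $T:L_p\to L_q$ be bounded, and strictly singular in case $q=p$. If each of $(A_n)$ and $(B_n)$ is a sequence of disjoint sets, then the operators $T_nf=\chi_{B_n}T(\chi_{A_n}f)$ satisfy $\|T_n\|_{p,q}\to0$.
\end{proposition}

\begin{proof}
Take $f_n$ in the unit ball of $L_p$, supported in $A_n$, with $\|\chi_{B_n}Tf_n\|_q\ge\frac12\|T_n\|_{p,q}$. Then $Je_n=f_n$ defines a contraction $J:\ell_p\to L_p$, and Lemma \ref{l:pitt} applies to $S=TJ$.
\end{proof}

Norms of operators of this form are a classical tool in compactness criteria for integral operators; see \cite{KZPS}.

\section{Interpolation}\label{s:interpol}

We now come to the theorem of Hern\'andez, Semenov and Tradacete.

\begin{theorem}\label{t:interpol}
Let $p_0,p_1,q_0,q_1\in[1,\infty)$ and $0<\theta<1$. Suppose that $T$ is strictly singular from $L_{p_0}$ to $L_{q_0}$ and bounded from $L_{p_1}$ to $L_{q_1}$. Then $T$ is strictly singular from $L_{p_\theta}$ to $L_{q_\theta}$.
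\end{theorem}

\begin{proof}
Write $p=p_\theta$, $q=q_\theta$, $r=\max\{p_0,p_1\}$ and $s=\min\{p_0,p_1\}$. For a function $x$ and $M>0$, let $x^{[M]}=x\chi_{\{|x|\le M\}}$.

\medskip
\emph{Step 1: $T:L_r\to L_q$ is strictly singular.} Indeed, $T:L_r\to L_{q_0}$ is strictly singular, and for $\|x\|_r=1$ H\"older's inequality gives
$$
\|Tx\|_q\le\|Tx\|_{q_0}^{1-\theta}\,\|T\|_{p_1,q_1}^\theta .
$$
This proves the theorem if $p_0=p_1$, so from now on $s<p$.

\medskip
\emph{Step 2: $T:L_p\to L_1$ is compact.} By Proposition \ref{p:bounded}, $T:L_\infty\to L_1$ is compact. For $\|x\|_p\le1$ we have
$$
\|Tx-Tx^{[M]}\|_1\le\|T\|_{s,1}\|x-x^{[M]}\|_s\le\|T\|_{s,1}M^{1-p/s},
$$
which tends to zero as $M\to\infty$. So the image of the unit ball of $L_p$ is totally bounded in $L_1$.

\medskip
\emph{Step 3: the sets $B_n$.} Assume that $T:L_p\to L_q$ is bounded below on an infinite dimensional subspace $X$. By Step 2 there are $x_n\in X$ with $\|Tx_n\|_q=1$ and $\|Tx_n\|_1\to0$. By Lemma \ref{l:disjoint}, we may assume that $(Tx_n)$, and hence $(x_n)$, is equivalent to the unit vector basis of $\ell_q$, and that there are disjoint sets $B_n$ with
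\begin{equation}\label{eq:B}
\|\chi_{B_n}Tx_n\|_q\to1.
\end{equation}
We claim that, on the other hand,
\begin{equation}\label{eq:trunc}
\|\chi_{B_n}Tx_n^{[M]}\|_q\to0\qquad\text{for each fixed }M.
\end{equation}
If $q\le2$, this holds because $\mu(B_n)\to0$ and $(Tx_n^{[M]})$ is relatively compact in $L_q$, by Proposition \ref{p:bounded}. If $q>2$, then $(x_n)$ is weakly null and has no subsequence with a lower $\ell_2$-estimate, in $L_p$ and hence also in $L_1$. By Lemma \ref{l:l2}(b) it tends to zero in measure. Thus $\|x_n^{[M]}\|_r\to0$, and \eqref{eq:trunc} follows.

\medskip
\emph{Step 4: the sets $A_n$.} By \eqref{eq:B} and \eqref{eq:trunc}, we can pass to a subsequence and find $M_n\to\infty$ so that the functions $v_n=x_n-x_n^{[M_n]}$ satisfy $\|\chi_{B_n}Tv_n\|_q\to1$. Since $(x_n)$ is bounded in $L_p$, we have $v_n\to0$ in measure. Along a further subsequence, Lemma \ref{l:disjoint} gives disjoint sets $A_n$ such that $v_n=x_n$ on $A_n$ and $\|v_n-\chi_{A_n}x_n\|_p\to0$. With $T_nf=\chi_{B_n}T(\chi_{A_n}f)$, we obtain
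\begin{equation}\label{eq:AB}
\|T_nx_n\|_q\to1.
\end{equation}

\medskip
\emph{Step 5: the contradiction.} If $p<q$, apply Lemma \ref{l:pitt} to the operator $\ell_q\to L_p$ which maps $e_n$ to $x_n$. It gives $\|\chi_{A_n}x_n\|_p\to0$, contrary to \eqref{eq:AB}.

If $q\le p$, then $q_0\le p_0$ or $q_1<p_1$. By Proposition \ref{p:blocks}, one of the bounded sequences $\|T_n\|_{p_0,q_0}$ and $\|T_n\|_{p_1,q_1}$ tends to zero. By \eqref{eq:RT} we get $\|T_n\|_{p,q}\to0$, again contrary to \eqref{eq:AB}.
\end{proof}

\begin{remark}
Of the finiteness assumptions, only $p_0<\infty$ and $q_\theta<\infty$ are needed. The proof is unchanged if one of $q_0,q_1$ is infinite. If $p_1=\infty$, first use \eqref{eq:RT} to replace $(p_1,q_1)$ with $(p_\tau,q_\tau)$ for some $\tau\in(\theta,1)$.
\end{remark}

\section{Extrapolation}\label{s:extrapol}

In \cite[Theorem 13]{HST17}, strict singularity at one point of a suitable segment is upgraded to compactness throughout its interior. The steps above give the following version of that result. As in the original proof, H\"older's inequality on small sets takes care of the truncations.

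\begin{theorem}\label{t:extrapol}
Let $p_0,p_1,q_0,q_1\in[1,\infty)$, with $p_0\ne p_1$ and $q_0\ne q_1$, satisfy one of the following:
\begin{enumerate}[\rm(a)]
\item $q_i<p_i$ for some $i\in\{0,1\}$;
\item $q_0=p_0$ and $q_1=p_1$;
\item $(q_1-q_0)(p_1-p_0)<0$.
\end{enumerate}
Let $T:L_{p_i}\to L_{q_i}$ be bounded for $i=0,1$, and let $T:L_{p_\theta}\to L_{q_\theta}$ be strictly singular for some $\theta\in[0,1]$. Then $T:L_{p_\tau}\to L_{q_\tau}$ is compact whenever $0<\tau<1$.
\end{theorem}

\begin{proof}
Put $p=p_\tau$, $q=q_\tau$ and $u=\max\{q_0,q_1\}>q$. Exactly as in Step 2, $T:L_p\to L_1$ is compact. If $T:L_p\to L_q$ is not compact, some bounded sequence has images which are separated in $L_q$ and convergent in $L_1$. Rescaling its consecutive differences, we get a bounded sequence $(x_n)$ in $L_p$ with $\|Tx_n\|_q=1$ and $\|Tx_n\|_1\to0$. Along a subsequence, Lemma \ref{l:disjoint} gives disjoint sets $B_n$ satisfying \eqref{eq:B}. Note that
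$$
\|\chi_{B_n}h\|_q\le\mu(B_n)^{\frac1q-\frac1u}\|h\|_u\qquad(h\in L_u).
$$
In case (c), $T:L_p\to L_u$ is bounded, so this already contradicts \eqref{eq:B}.

In the other cases, the same inequality gives \eqref{eq:trunc}, because $T:L_\infty\to L_u$ is bounded. Step 4 then gives \eqref{eq:AB}. However, by Proposition \ref{p:blocks} we have $\|T_n\|_{p_\sigma,q_\sigma}\to0$, where $\sigma=i$ in case (a) and $\sigma=\theta$ in case (b). If $\sigma\ne\tau$, apply \eqref{eq:RT} between $\sigma$ and the endpoint on the other side of $\tau$. In either event $\|T_n\|_{p,q}\to0$, contrary to \eqref{eq:AB}.
\end{proof}

The hypotheses of \cite[Theorem 13]{HST17}, as they appear in the arXiv version, admit one more configuration: up to exchanging the indices, $p_0=q_0$, $p_1<q_1$ and $(q_1-q_0)(p_1-p_0)>0$. This case plays no part in the proof of the interpolation theorem given there, but it has to be excluded.

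\begin{example}
Let $(p_0,q_0)=(2,2)$ and $(p_1,q_1)=(3,6)$, so that the segment is given by $2\le p\le3$ and $\frac1q=\frac2p-\frac12$. Take disjoint sets $A_k$ with $\mu(A_k)=4^{-k}$ and disjoint sets $B_k$ with $\mu(B_k)=2^{-k}$, and put
$$
Tf=\sum_{k=1}^\infty2^{3k/2}\Big(\int_{A_k}f\,d\mu\Big)\chi_{B_k}.
$$
At each point of the segment we have $p\le q$, and $T$ maps the unit vector $4^{k/p}\chi_{A_k}$ of $L_p$ to the unit vector $2^{k/q}\chi_{B_k}$ of $L_q$. Up to isometries, $T$ is therefore the averaging projection onto the closed span of $(\chi_{A_k})$, followed by the inclusion $\ell_p\hookrightarrow\ell_q$. It is bounded on the whole segment. At every interior point $p<q$, so there it is strictly singular and not compact. The construction is that of \cite[Theorem 18]{HST17}, with two families of sets in place of one; compare the Riesz potentials in \cite{HST23}.
\end{example}

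\end{document}
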